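\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kw}{K_{w^*}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Smooth norms on injective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if two Banach spaces have $C^\infty$ smooth norms and one of them is separable, then their injective tensor product has an equivalent $C^\infty$ smooth norm. No hypothesis on boundaries is needed. When both spaces are separable, the same holds for $C^k$ smooth norms, $k\geq 2$, and, given the bounded approximation property, for analytic norms. The corresponding statement for norms with H\"older derivative is false. Applications to spaces of compact operators are given in the final section.
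\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real and non-zero. Given $k\in\N\cup\{\infty\}$, a norm is $C^k$ \emph{smooth} if it is $k$ times continuously Fr\'echet differentiable away from the origin. It is \emph{analytic} if it is real analytic there. We consider the following question. If $X$ and $Y$ have $C^k$ smooth norms, must the injective tensor product $X\otimes_\ep Y$ have an equivalent $C^k$ smooth norm? The converse is clear, because $X$ and $Y$ embed in $X\otimes_\ep Y$.

For $k=1$ and separable spaces the answer is known to be positive. In that case a $C^1$ smooth renorming exists precisely when the space is Asplund \cite{dgz}, and this property passes to injective tensor products by a theorem of Ruess and Stegall \cite{rs}. For $k\geq2$, the earlier results that we know of impose a strong additional condition on one factor. Haydon \cite{haydon} gave a positive answer when $X$ admits what is now called a Talagrand operator. Bible, extending work of H\'ajek \cite{hajek} and of H\'ajek and Haydon \cite{hh}, used boundaries instead.

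\begin{definition}
A \emph{boundary} of $X$ is a subset of $B_{X^*}$ containing a norming functional of every $x\in S_X$. A set $E\subseteq X^*$ is $w^*$-\emph{LRC} if each of its points has a $w^*$-neighbourhood whose intersection with $E$ is relatively norm compact.
\end{definition}

We say that $\|\cdot\|$ can be \emph{approximated} by norms of a given kind if, for every $\ep>0$, some norm of that kind lies between $(1-\ep)\|\cdot\|$ and $(1+\ep)\|\cdot\|$.

\begin{thm}[{\cite[Theorem 2.1]{bible}}]\label{bible}
Suppose that a boundary of $X$ lies in a $\sigma$-$w^*$-compact set which is a countable union of $w^*$-LRC sets. If $Y$ has a $C^k$ smooth norm, then the norm of $X\otimes_\ep Y$ can be approximated by $C^k$ smooth norms.
\end{thm}

Smith \cite{smith} showed that the existence of such a boundary is preserved by injective tensor products. However, a space $X$ satisfying this hypothesis is isomorphically polyhedral \cite[Theorem 7]{fpst}, so each of its infinite-dimensional subspaces contains $c_0$. Thus Theorem \ref{bible} does not apply to $\ell_4\otimes_\ep\ell_4$, or to $\ell_2\otimes_\ep Y$ for a general smooth space $Y$.

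The main result of this paper, Theorem \ref{main}, answers the question for $k=\infty$ whenever one factor is separable. The other factor is arbitrary. Theorem \ref{sep} answers it for every $k\geq2$ when both factors are separable, and also treats analytic norms. In both theorems, the boundary hypothesis is replaced by an interplay between compactness and second order smoothness. Example \ref{holder} shows that second order smoothness cannot be weakened to H\"older continuity of the first derivative.

It is convenient to work in a slightly larger space. Let $\Kw(X^*,Y)$ be the space of compact, $w^*$-to-weak continuous operators $u:X^*\to Y$, with the operator norm. Such an operator is $w^*$-to-norm continuous on $B_{X^*}$, so it attains its norm. Its adjoint $u^*$ maps $Y^*$ into $X$, and $u\mapsto u^*$ is an isometry onto $\Kw(Y^*,X)$. The sets $u(B_{X^*})$ and $u^*(B_{Y^*})$ are norm compact, and
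\[
g(uf)=f(u^*g)\qquad (f\in X^*,\ g\in Y^*).
\]
The space $X\otimes_\ep Y$ is the closure of the finite rank operators in $\Kw(X^*,Y)$. The space $K(X,Y)$ of compact operators is isometric to $\Kw(X^{**},Y)$ by $T\mapsto T^{**}$.

We shall use two standard consequences of the implicit function theorem. The first produces norms; see \cite[Lemma 5.23]{hj}.

\begin{lem}\label{mink}
Let $U$ be an open convex symmetric subset of a Banach space $Z$. Let $\Xi:U\to\R$ be convex, even and $C^k$ smooth (respectively, analytic), with $\Xi(0)<1$. If $D=\{u\in U:\Xi(u)\leq1\}$ is bounded and closed in $Z$, then its Minkowski functional is an equivalent $C^k$ smooth (respectively, analytic) norm.
\end{lem}

Indeed, on the boundary of $D$ we have $\Xi(w)=1$ and $\Xi'(w)w\geq1-\Xi(0)>0$, so the equation $\Xi(u/t)=1$ can be solved for $t$.

The second lemma records the bounds obtained by repeatedly differentiating an implicit equation. Throughout, \emph{derivatives up to order $m$} means those of orders $1,\dots,m$.

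\begin{lem}\label{ift}
Let $E$ be a $C^\infty$ smooth map between open subsets of Banach spaces, and let $y$ be a continuous map on an open set, with $E(z,y(z))=0$. Suppose that $D_yE$ is invertible at every point $(z,y(z))$. Suppose also that, at these points, its inverse and the derivatives of $E$ up to order $m$ have norm at most $M$. Then $y$ is $C^\infty$ smooth, and its derivatives up to order $m$ are bounded by a number depending only on $m$ and $M$.
\end{lem}

Finally, given $a>0$, fix a $C^\infty$ smooth, convex, non-decreasing, $1$-Lipschitz function $\chi_a:\R\to\R$ which is constant on $(-\infty,a/2]$ and satisfies $t\leq\chi_a(t)\leq t+a$ for $t\geq0$. A mollification of $\max\{t,a\}$ will do. The composition of $\chi_a$ with a $C^k$ smooth norm is convex and $C^k$ smooth on the whole space.

\section{Main Result}

\begin{thm}\label{main}
Let $X$ and $Y$ be Banach spaces with $C^\infty$ smooth norms, at least one of which is separable. Then the norm of $\Kw(X^*,Y)$, and hence that of $X\otimes_\ep Y$, can be approximated by $C^\infty$ smooth norms.
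\end{thm}

The norm of $u$ is the maximum of $\|uf\|$ over $f\in B_{X^*}$. Because $u$ is compact, a regularised version of this maximum becomes non-degenerate once finitely many coordinates of $f$ are held near prescribed values. The number of coordinates required depends on $u$ and is unbounded. We therefore introduce infinitely many quadratic penalties, and optimise over the centre of each one by a smoothed maximum. Laplace's method shows that the later smoothings have very little effect on the derivatives. The successive penalties resemble those in Eldan's stochastic localisation \cite{eldan}, although no probability is used here.

We begin with the smoothed maximum. Fix a $C^\infty$ smooth convex function $\phi:\R\to[0,\infty)$ which vanishes exactly on $(-\infty,0]$ and has $\phi(1/2)\geq1/2$. Let $\mathcal A$ be the set of functions $h:\R\to\R$ such that $h(t)+t^2/2$ is convex and $h(t)\to-\infty$ as $|t|\to\infty$.

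\begin{lem}\label{soft}
Given $T>0$ and $h\in\mathcal A$, there is a unique number $s=\sigma_T(h)$ such that
\[
\int_\R\phi\Big(\frac{h(t)-s}{T}\Big)\,dt=\sqrt T .
\]
It has the following properties.
\begin{enumerate}
\item $\max h-T\leq\sigma_T(h)<\max h$.
\item If $h,h_1,h_2\in\mathcal A$, $\lambda\in[0,1]$, $c\in\R$ and $h\leq\lambda h_1+(1-\lambda)h_2+c$, then $\sigma_T(h)\leq\lambda\sigma_T(h_1)+(1-\lambda)\sigma_T(h_2)+c$.
\item $\int_\R\phi'\big((h(t)-\sigma_T(h))/T\big)\,dt\geq\sqrt T$.
\end{enumerate}
\end{lem}

\begin{proof}
The integral is continuous in $s$. It vanishes for $s\geq\max h$ and is strictly decreasing for $s\leq\max h$. Let $h$ attain its maximum at $t^*$. The convex function $h(t)+t^2/2$ is touched from above at $t^*$ by $h(t^*)+t^2/2$, so it has derivative $t^*$ there. Hence $h(t)\geq h(t^*)-(t-t^*)^2/2$. At $s=\max h-T$ the integral is therefore at least $2\sqrt T\phi(1/2)\geq\sqrt T$. This gives existence, uniqueness and (1).

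If $s$ is the right hand side of the inequality in (2), then the integral is at most $\sqrt T$, because $\phi$ is convex and non-decreasing. This gives (2). Finally, (3) follows from (1), since $\phi'\geq\phi$ on $(-\infty,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry, we can assume that $X$ is separable. Write $Z=\Kw(X^*,Y)$ and $B=B_{X^*}$, and fix $\ep\in(0,1/2)$. Define
\[
F(x)=\chi_\ep(\|x\|)\quad(x\in X),\qquad G(y)=\chi_\ep(\|y\|)\quad(y\in Y).
\]
These functions are convex, $1$-Lipschitz and $C^\infty$ smooth. The conjugate function $F^*(f)=\sup_x(f(x)-F(x))$ is $w^*$-lower semicontinuous. It takes values in $[-\ep,0]$ on $B$ and is infinite elsewhere.

Let $(x_i)_{i\geq1}$ list a countable dense subset of $S_X$, with each element repeated infinitely often. For $n\geq0$, $u\in Z$, $\theta\in\R^n$ and $f\in B$, set
\begin{align*}
\Phi_n(u,\theta,f)&=G(uf)-F^*(f)-\frac12\sum_{i=1}^n(f(x_i)-\theta_i)^2,\\
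\psi_n(u,\theta)&=\max_{f\in B}\Phi_n(u,\theta,f).
\end{align*}
The maximum exists by $w^*$-compactness. We have $\|u\|\leq\psi_0(u)\leq\|u\|+2\ep$. If $|\theta|$ denotes the Euclidean norm, then $\psi_n+|\theta|^2/2$ is convex and continuous on $Z\times\R^n$. Moreover, for $\theta\in\R^{n-1}$,
\begin{equation}\label{max}
\begin{aligned}
\psi_{n-1}(u,\theta)&=\max_{t\in\R}\psi_n(u,\theta,t),\\
\psi_{n-1}(u,\theta)-\psi_n(u,\theta,t)&\geq\tfrac12\max\{|t|-1,0\}^2 .
\end{aligned}
\end{equation}

Set $\gamma_l=4^{-l-1}$. Let $(T_l)_{l\geq1}$ be positive numbers satisfying
\begin{equation}\label{temp}
T_1\leq\ep/2,\qquad T_{l+1}\leq T_l/2,\qquad T_l\leq\gamma_l/(4l).
\end{equation}
One more requirement will be imposed at the end of the proof. Given $n$, define functions $W_{l,n}$ on $Z\times\R^l$, for $l=n,n-1,\dots,0$, by
\[
W_{n,n}=\psi_n,\qquad W_{l-1,n}(u,\theta)=\sigma_{T_l}\big(W_{l,n}(u,\theta,\cdot)\big).
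\]
Downward induction, using \eqref{max} and Lemma \ref{soft}, shows that these functions are well defined, that $W_{l,n}+|\theta|^2/2$ is convex, and that
\begin{equation}\label{sandwich}
\psi_{l-1}-2T_l\leq\psi_{l-1}-(T_l+\dots+T_n)\leq W_{l-1,n}\leq\psi_{l-1}.
\end{equation}
In particular, each $W_{l,n}$ is continuous.

Put $S_n=W_{0,n}$. By Lemma \ref{soft}(2), $\sigma_T$ does not increase uniform distances. Since $|W_{n-1,n}-\psi_{n-1}|\leq T_n$, it follows that
\begin{equation}\label{close}
|S_n-S_{n-1}|\leq T_n .
\end{equation}
Hence $(S_n)$ converges uniformly to a convex function $S$ on $Z$, with
\[
\|u\|-\ep\leq S(u)\leq\|u\|+2\ep .
\]
We shall show that $S$ is $C^\infty$ smooth if $(T_l)$ decreases quickly enough. The theorem then follows by applying Lemma \ref{mink} to $\Xi(u)=\frac12(S(u)+S(-u))$, whose sublevel set $D$ lies between $(1-2\ep)B_Z$ and $(1+\ep)B_Z$.

Fix $u_0\in Z$ and $m\in\N$. Consider the norm compact sets
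\[
K_X=u_0^*(B_{Y^*})+\Big\{\sum_{i=1}^\infty t_ix_i:|t_i|\leq2^{-i}\Big\},\qquad K_Y=u_0(B).
\]
By compactness, there are $r>0$ and an integer $C\geq\max\{\|u_0\|+1,4/r\}$ such that the derivatives of $F$ and $G$ up to order $2m+3$ are bounded by $C$ on $K_X+2rB_X$ and $K_Y+2rB_Y$, respectively. Then
\begin{equation}\label{taylor}
F(p+h)\leq F(p)+F'(p)h+\tfrac C2\|h\|^2\qquad(p\in K_X+rB_X,\ h\in X).
\end{equation}
For $\|h\|\leq r$ this is Taylor's theorem, and for $\|h\|>r$ it holds because $F$ is $1$-Lipschitz. The same inequality holds for $G$ at points of $K_Y+rB_Y$.

Let $V$ be the open ball in $Z$ with centre $u_0$ and radius $1/(8C)$, and note that $1/(8C)\leq r$. There is $n_0$ such that
\begin{equation}\label{compact}
C\|ud\|^2\leq\frac{\|d\|^2}{2C}+\sum_{i=1}^nd(x_i)^2\qquad(u\in V,\ d\in X^*,\ n\geq n_0).
\end{equation}
To see this, take a finite set $I$ such that every point of $u_0^*(B_{Y^*})$ lies within $1/(8C)$ of some $ax_i$ with $i\in I$ and $|a|\leq C$. Then, for $u\in V$,
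\[
\|ud\|\leq C\max_{i\in I}|d(x_i)|+\frac{\|d\|}{4C}.
\]
It suffices to choose $n_0$ so that each $x_i$, $i\in I$, occurs at least $2C^3$ times among $x_1,\dots,x_{n_0}$.

Let $O_n$ be the open set of all $(u,\theta)\in V\times\R^n$ such that
\[
\psi_{l-1}(u,\theta_1,\dots,\theta_{l-1})-\psi_l(u,\theta_1,\dots,\theta_l)<\gamma_l\qquad(1\leq l\leq n).
\]
Thus $O_0=V$.

\medskip
\noindent{\bf Claim 1.} Let $(u,\theta)\in O_n$, let $f$ maximise $\Phi_n(u,\theta,\cdot)$, and put
\begin{equation}\label{p}
p=u^*G'(uf)-\sum_{i=1}^n(f(x_i)-\theta_i)x_i .
\end{equation}
Then $f=F'(p)$, $p\in K_X+rB_X$ and $uf\in K_Y+rB_Y$.

\smallskip
The function $\Phi_n+F^*$ is differentiable in $f$, with derivative $p\in X$. As $F^*$ is convex and $f$ is a maximiser, we obtain $F^*(f')\geq F^*(f)+(f'-f)(p)$ for all $f'\in B$. By Fenchel duality, $f=F'(p)$ and $F^*(f)=f(p)-F(p)$.

For $l\leq n$, using $f$ as a competitor in $\psi_{l-1}$ gives
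\[
\tfrac12(f(x_l)-\theta_l)^2\leq\psi_{l-1}-\psi_n<\sum_{i\geq l}\gamma_i<\tfrac12\,4^{-l}.
\]
So $|f(x_l)-\theta_l|\leq2^{-l}$. The two inclusions follow, because $\|G'\|\leq1$ and $\|u-u_0\|\leq r$.

\medskip
\noindent{\bf Claim 2.} If, in addition, $n\geq n_0$ and $f+d\in B$, then
\begin{equation}\label{growth}
\Phi_n(u,\theta,f+d)\leq\psi_n(u,\theta)-\frac{\|d\|^2}{4C}.
\end{equation}

By Claim 1 and \eqref{taylor}, for every $h\in X$,
\[
F^*(f+d)\geq(f+d)(p+h)-F(p+h)\geq F^*(f)+d(p)+d(h)-\tfrac C2\|h\|^2 .
\]
Maximising over $h$ yields $F^*(f+d)\geq F^*(f)+d(p)+\|d\|^2/(2C)$. Now apply \eqref{taylor} for $G$ at $uf$, and expand the squares in $\Phi_n$. The terms linear in $d$ cancel, and we obtain
\[
\Phi_n(u,\theta,f+d)\leq\psi_n(u,\theta)+\frac C2\|ud\|^2-\frac{\|d\|^2}{2C}-\frac12\sum_{i=1}^nd(x_i)^2 .
\]
The claim follows from \eqref{compact}.

\medskip
\noindent{\bf Claim 3.} For $n\geq n_0$ and $(u,\theta)\in O_n$, the maximiser $f=f_n(u,\theta)$ is unique. Both $f_n$ and $\psi_n$ are $C^\infty$ smooth on $O_n$. Their derivatives up to order $2m+2$ are bounded by a number depending only on $n$, $m$ and $C$.

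\smallskip
Uniqueness follows from \eqref{growth}. So does norm continuity of $f_n$, because $\Phi_n(u,\theta,f)$ is continuous in $(u,\theta)$, uniformly in $f\in B$. By Claim 1, $f_n$ solves the equation
\[
E(u,\theta,f):=f-F'(p)=0,
\]
where $p=p(u,\theta,f)$ is given by \eqref{p}. The map $E:Z\times\R^n\times X^*\to X^*$ is $C^\infty$ smooth. Along the solution, its derivatives up to order $2m+2$ are bounded in terms of $n$, $m$ and $C$.

Along the solution we also have $D_fE=I-PA$, where $P=F''(p):X\to X^*$ and
\[
A:X^*\to X,\qquad Ad=u^*G''(uf)ud-\sum_{i=1}^nd(x_i)x_i .
\]
The operator $A$ is compact and $\|A\|\leq C^3+n$. By \eqref{compact}, $d(Ad)\leq\|d\|^2/(2C)$. The operator $P$ is symmetric and non-negative, with $\|P\|\leq C$. Hence $\|Pw\|^2\leq C\,(Pw)(w)$ for $w\in X$, by the Cauchy--Schwarz inequality. If $e=d-PAd$, then
\[
\|d\|^2-2\|d\|\|e\|\leq\|d-e\|^2\leq C\,(d-e)(Ad)\leq\tfrac12\|d\|^2+C\|A\|\|d\|\|e\| .
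\]
Thus $\|d\|\leq(4+2C\|A\|)\|e\|$. By the Fredholm alternative, $I-PA$ is invertible, and the norm of its inverse is at most $4+2C\|A\|$. Lemma \ref{ift} now gives the assertion about $f_n$. The assertion about $\psi_n$ follows from the formula
\[
\psi_n=G(uf_n)-f_n(p)+F(p)-\frac12\sum_{i=1}^n(f_n(x_i)-\theta_i)^2 .
\]

\medskip
\noindent{\bf Claim 4.} Let $n>\max\{n_0,C\}$. Then $W_{n-1,n}$ is $C^\infty$ smooth on $O_{n-1}$. Its derivatives up to order $2m$ are bounded by a number depending only on $n$, $m$ and $C$. In particular, the bound does not depend on $T_n$.

\smallskip
For $(u,\theta)\in O_{n-1}$, put $t^*=f_{n-1}(u,\theta)(x_n)$. For every $t\in\R$,
\begin{equation}\label{parabola}
\frac{(t-t^*)^2}{4C+2}\leq\psi_{n-1}(u,\theta)-\psi_n(u,\theta,t)\leq\frac{(t-t^*)^2}{2}.
\end{equation}
The upper estimate comes from using $f_{n-1}(u,\theta)$ as a competitor in $\psi_n$. The lower one comes from \eqref{growth} for $n-1$, together with
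\[
\frac{\|d\|^2}{4C}+\frac12\big(d(x_n)+t^*-t\big)^2\geq\frac{(t-t^*)^2}{4C+2}.
\]

Write $T=T_n$, and define $\Delta$ and $w$ by
\[
\Delta(u,\theta,s)=\frac{\psi_{n-1}(u,\theta)-\psi_n(u,\theta,t^*+\sqrt T\,s)}{T},\qquad W_{n-1,n}=\psi_{n-1}-Tw .
\]
The function $w$ is continuous and takes values in $(0,1]$. Let $s_0^2=8C+4$. By \eqref{parabola}, $\Delta\geq2$ when $|s|\geq s_0$. After a change of variable, the equation defining $W_{n-1,n}$ becomes
\begin{equation}\label{laplace}
\int_{-s_0}^{s_0}\phi\big(w-\Delta(u,\theta,s)\big)\,ds=1 .
\end{equation}

If $|s|\leq s_0$, then $(u,\theta,t^*+\sqrt T s)\in O_n$. This follows from \eqref{parabola}, because $Ts_0^2/2=T(4C+2)<\gamma_n$ by \eqref{temp}. As $\psi_n(u,\theta,\cdot)$ has its maximum at $t^*$, Taylor's formula gives
\[
\Delta(u,\theta,s)=-s^2\int_0^1(1-\rho)\,\partial_t^2\psi_n\big(u,\theta,t^*+\rho\sqrt T\,s\big)\,d\rho\qquad(|s|\leq s_0).
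\]
By Claim 3, $\Delta$ is $C^\infty$ smooth, and its derivatives in $(u,\theta)$ up to order $2m$ are bounded in terms of $n$, $m$ and $C$ alone. By Lemma \ref{soft}(3), the derivative of the left hand side of \eqref{laplace} with respect to $w$ is at least $1$ at the solution. Lemma \ref{ift} applies to $w$, and the claim follows because $T\leq1$.

\medskip
\noindent{\bf Claim 5.} Let $1\leq l<n$. Suppose that $W_{l,n}$ is $C^\infty$ smooth on $O_l$, with derivatives up to order $2m$ bounded by $M$. Then $W_{l-1,n}$ is $C^\infty$ smooth on $O_{l-1}$, with derivatives up to order $2m$ bounded by a number depending only on $m$, $M$ and $T_l$.

\smallskip
Consider the open set of all $(u,\theta,s)$ with $(u,\theta)\in O_{l-1}$ and $s>\psi_{l-1}(u,\theta)-3T_l$. By \eqref{sandwich}, it contains the graph of $W_{l-1,n}$ over $O_{l-1}$. For $(u,\theta,s)$ in this set and $t\in\R$, consider
\[
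\phi\Big(\frac{W_{l,n}(u,\theta,t)-s}{T_l}\Big).
\]
Where $\psi_{l-1}(u,\theta)-\psi_l(u,\theta,t)<\gamma_l$, we have $(u,\theta,t)\in O_l$, so this function is $C^\infty$ smooth. Where $\psi_{l-1}(u,\theta)-\psi_l(u,\theta,t)>3T_l$, it vanishes, since $W_{l,n}\leq\psi_l$. These two open conditions cover all cases, because $3T_l<\gamma_l$. By \eqref{max}, the second holds whenever $|t|\geq2$.

We can therefore differentiate the equation defining $W_{l-1,n}$ under the integral sign. At $s=W_{l-1,n}(u,\theta)$ the argument of $\phi$ is at most $1$, so the derivatives of the integral up to order $2m$ are bounded in terms of $m$, $M$ and $T_l$. Its derivative with respect to $s$ is at most $-T_l^{-1/2}$, by Lemma \ref{soft}(3). Lemma \ref{ift} proves the claim.

\medskip
We can now choose the sequence $(T_n)$. By Claim 4, followed by Claim 5 for $l=n-1,\dots,1$, the function $S_n$ is $C^\infty$ smooth on $V$ whenever $n>\max\{n_0,C\}$. Its derivatives up to order $2m$ are bounded there by a number depending only on $n$, $m$, $C$ and $T_1,\dots,T_{n-1}$. Let $M_n\geq\max\{1,M_{n-1}\}$, where $M_0=1$, exceed these numbers for all integers $m,C\leq n$. Then $M_n$ is determined by $n$ and $T_1,\dots,T_{n-1}$, and does not depend on $u_0$. So we can choose $(T_n)$ recursively, satisfying \eqref{temp} and
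\[
T_nM_n\leq4^{-n}.
\]

Return to the fixed $u_0$ and $m$. For all large $n$, the difference $R_n=S_n-S_{n-1}$ is $C^\infty$ smooth on $V$. There it satisfies $\|D^{2m}R_n\|\leq2M_n$ and, by \eqref{close}, $|R_n|\leq T_n$. Let $V'$ be the open ball with centre $u_0$ and radius $1/(16C)$. Apply the elementary interpolation inequality for derivatives along lines, and then polarise. This gives a constant $c_m$ such that, on $V'$,
\[
\|D^iR_n\|\leq c_m\big(h^{-i}T_n+h^{2m-i}M_n\big)\qquad\big(1\leq i\leq m,\ 0<h\leq1/(16C)\big).
\]
For large $n$ we may take $h=(T_n/M_n)^{1/(2m)}$. This yields
\[
\|D^iR_n\|\leq2c_m(T_nM_n)^{1/2}\leq2c_m2^{-n}\qquad(1\leq i\leq m).
\]
Hence $S$ is $C^m$ smooth on $V'$. Since $u_0$ and $m$ were arbitrary, $S$ is $C^\infty$ smooth on $Z$.
\end{proof}

\section{The separable case}

The proof above loses derivatives in Claim 4 and in the final interpolation. When both factors are separable, a different argument preserves the exact order of smoothness.

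\begin{thm}\label{sep}
Let $X$ and $Y$ be separable Banach spaces and let $Z=\Kw(X^*,Y)$.
\begin{enumerate}
\item If $2\leq k\leq\infty$ and the norms of $X$ and $Y$ are $C^k$ smooth, then the norm of $Z$ can be approximated by $C^k$ smooth norms.
\item If the norms of $X$ and $Y$ are analytic and both spaces have the bounded approximation property, then the norm of $Z$ can be approximated by analytic norms.
\end{enumerate}
\end{thm}

The strategy is to add small seminorms to finitely many functionals at a time, and then to glue the resulting functions together. It comes from the work of Deville, Fonf and H\'ajek \cite{dfh1,dfh2} and of H\'ajek and Talponen \cite{ht}. The new ingredient is Lemma \ref{key}. We shall also use the following result.

\begin{thm}[\cite{ht}]\label{ht}
If a separable Banach space has a $C^k$ smooth norm, $k\in\N\cup\{\infty\}$, then every equivalent norm on it can be approximated by $C^k$ smooth norms.
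\end{thm}

\begin{definition}
Let $L\geq1$. A \emph{tail system} on $X$ with constant $L$ is a sequence $(E_n,p_n)_{n\geq1}$ of non-zero finite-dimensional subspaces and seminorms such that, for all $x\in X$,
\[
\dist(x,E_n)\leq p_n(x)\leq L\|x\|\qquad\text{and}\qquad p_n(x)\to0 .
\]
\end{definition}

The convergence is automatically uniform on compact sets.

\begin{example}\label{tails}
Let $X$ be separable.
\begin{enumerate}
\item If the $E_n$ increase and have dense union, then $p_n=\dist(\cdot,E_n)$ gives a tail system with $L=1$.
\item If $X$ has the bounded approximation property, take non-zero finite rank operators $Q_n$ converging pointwise to the identity. Then $E_n=Q_nX$ and $p_n(x)=\|x-Q_nx\|$ give a tail system.
\end{enumerate}
\end{example}

\begin{lem}\label{key}
Let $X$ and $Y$ have $C^2$ smooth norms and tail systems $(E_n,p_n)$ and $(F_n,q_n)$ with constant $L$. Given numbers $a_n>0$, there are finite sets $\Gamma_n\subseteq S_{X^*}\times S_{Y^*}$ with the following property. If $0<\delta\leq1/L$ and $u\in S_Z$, then for all large $n$ some $(f,g)\in\Gamma_n$ satisfies
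\[
g(uf)+\delta p_n(u^*g)+\delta q_n(uf)>1-a_n .
\]
\end{lem}

\begin{proof}
In either space, let $J(z)$ denote the derivative of the norm at $z\neq0$, which is the unique norming functional of $z$. The set $J(S_{E_n})\times J(S_{F_n})$ is norm compact. Let $\Gamma_n$ be a finite subset of it which approximates each of its elements to within $a_n/8$ in both coordinates.

Given $u\in S_Z$, take $f\in S_{X^*}$ and $g\in S_{Y^*}$ with $g(uf)=1$. Put $x=u^*g$ and $y=uf$. These are unit vectors, $f=J(x)$ and $g=J(y)$. Set
\[
s_n=p_n(x),\qquad t_n=q_n(y),\qquad
\eta_n=\max\Big\{\sup_{u^*(B_{Y^*})}p_n,\ \sup_{u(B_{X^*})}q_n\Big\}.
\]
All three sequences tend to $0$. Choose $x_n\in E_n$ and $y_n\in F_n$ with $\|x-x_n\|\leq s_n$ and $\|y-y_n\|\leq t_n$. For large $n$, put $f_n=J(x_n)$ and $g_n=J(y_n)$. As $J$ is $C^1$ smooth, there is $C\geq1$ such that, for large $n$,
\[
\|f-f_n\|\leq Cs_n\qquad\text{and}\qquad\|g-g_n\|\leq Ct_n .
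\]

Since $(f-f_n)(x_n)\leq0$, we have $(f-f_n)(x)\leq(f-f_n)(x-x_n)\leq Cs_n^2$. Likewise $(g-g_n)(y)\leq Ct_n^2$. Therefore
\begin{align*}
1-g_n(uf_n)&=(f-f_n)(x)+(g-g_n)(y)-(g-g_n)\big(u(f-f_n)\big)\\
&\leq C^2(s_n+t_n)^2 .
\end{align*}
On the other hand,
\[
p_n(u^*g_n)\geq s_n-C\eta_nt_n\qquad\text{and}\qquad q_n(uf_n)\geq t_n-C\eta_ns_n .
\]
So the loss is quadratic in $s_n+t_n$, while the gain is linear. For large $n$,
\begin{multline*}
g_n(uf_n)+\delta p_n(u^*g_n)+\delta q_n(uf_n)\\
\geq1+(s_n+t_n)\big(\delta(1-C\eta_n)-C^2(s_n+t_n)\big)\geq1 .
\end{multline*}
Replacing $(f_n,g_n)$ by a nearby element of $\Gamma_n$ changes the left hand side by at most $2(1+\delta L)a_n/8\leq a_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Fix $\ep\in(0,1)$ and put $a_n=2^{-n-2}\ep$, so that $2a_n\leq\ep/4$. In part (1) we use the tail systems of Example \ref{tails}(1), and in part (2) those of Example \ref{tails}(2). Take the sets $\Gamma_n$ from Lemma \ref{key}, and list the triples $(n,f,g)$ with $(f,g)\in\Gamma_n$ as a sequence indexed by $j\geq1$. Below, $(n,f,g)$ always denotes the $j$th triple, so $n\to\infty$ as $j\to\infty$. Define
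\[
A_j(u)=g(uf),\qquad P_j(u)=p_n(u^*g)+q_n(uf).
\]
Then $|A_j(u)|\leq\|u\|$ and $P_j$ is a seminorm with $P_j(u)\leq2L\|u\|$. By compactness, $P_j(u)\to0$ for every $u\in Z$. If $0<\delta\leq1/L$, then by Lemma \ref{key} the open sets
\begin{equation}\label{cover}
\{v\in Z:A_j(v)+\delta P_j(v)>1-a_n\},\qquad j\geq1,
\end{equation}
cover $S_Z$.

Let $U$ be the open unit ball of $Z$. We shall find $\delta$ and convex functions $\Theta_j:U\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $\Theta_j\geq2$ on the intersection of $U$ with the $j$th set in \eqref{cover};
\item[(b)] $\sum_j\Theta_j\leq1/4$ on $(1-\ep)B_Z$;
\item[(c)] $\sum_j\Theta_j$ is $C^k$ smooth (respectively, analytic) on $U$.
\end{enumerate}
Put $\Xi(u)=\sum_j(\Theta_j(u)+\Theta_j(-u))$. By (a), the closure of $D=\{u\in U:\Xi(u)\leq1\}$ misses $S_Z$, so $D$ is closed in $Z$. By (b), $(1-\ep)B_Z\subseteq D\subseteq U$. Lemma \ref{mink} then completes the proof.

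\medskip
\noindent{\bf Case 1:} $C^k$ smooth norms. Here $L=1$, and we set $\delta=\ep/4$. Apply Theorem \ref{ht} to the equivalent norm $p_n+\frac12a_n\|\cdot\|$. This gives a $C^k$ smooth norm $\tilde p_n$ on $X$ with $p_n\leq\tilde p_n\leq p_n+a_n\|\cdot\|$. Choose $\tilde q_n$ on $Y$ in the same way. The function
\[
\Psi_j(u)=A_j(u)+\delta\chi_{a_n}\big(\tilde p_n(u^*g)\big)+\delta\chi_{a_n}\big(\tilde q_n(uf)\big)
\]
is convex and $C^k$ smooth. On $U$ it satisfies
\[
A_j+\delta P_j\leq\Psi_j\leq\|\cdot\|+\delta P_j+4\delta a_n .
\]
Take a $C^\infty$ smooth, convex, non-decreasing function $\phi_n$ which vanishes on $(-\infty,1-2a_n]$ and has $\phi_n(1-a_n)\geq2$. Put $\Theta_j=\phi_n\circ\Psi_j$.

Property (a) is immediate. On $(1-\ep)B_Z$ we have $\Psi_j\leq1-\ep+3\delta\leq1-2a_n$, which gives (b). For (c), let $u\in U$ and $d=1-\|u\|$. If $\|v-u\|<d/4$, then
\[
\Psi_j(v)\leq1-d/2+\delta P_j(u)+4\delta a_n .
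\]
The right hand side is less than $1-2a_n$ for large $j$. So the sum is locally finite on $U$.

\medskip
\noindent{\bf Case 2:} analytic norms. Take $e\in S_X$ with norming functional $e^*$, and put $\pi x=x-e^*(x)e$. The vectors $e\pm\pi x$ never vanish, so
\[
H_X(x)=\|e+\pi x\|+\|e-\pi x\|-2+e^*(x)^2
\]
is analytic on all of $X$. It is convex and non-negative, it vanishes at $0$, and it tends to $\infty$ as $\|x\|\to\infty$. Define $H_Y$ similarly. For a large constant $M$, the function $H(x,y)=H_X(Mx)+H_Y(My)$ on $X\oplus_1Y$ satisfies $H(w)\geq1$ whenever $\|w\|\geq1$.

We complexify spaces using the norm $\|a+ib\|=\sup_t\|a\cos t+b\sin t\|$, so that real operators extend with the same norm. There is $\rho\in(0,1)$ such that $H$ extends holomorphically to the complex ball of radius $\rho$ about $0$, with $|H|\leq1/2$ there. Set $\delta=\rho\ep/(8L)$.

Let $Q_n$ and $Q_n'$ be the finite rank operators on $X$ and $Y$ which define the tail systems. The linear map
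\[
V_ju=\big((I-Q_n)u^*g,\ (I-Q_n')uf\big)\in X\oplus_1Y
\]
satisfies $\|V_ju\|=P_j(u)$. Put $\tau_j=1-A_j$, which is affine and positive on $U$. Choose integers $m_j\geq j$ such that
\[
\frac{2}{a_n}\,2^{-m_j}\leq2^{-j-3}\qquad\text{and}\qquad2\Big(\frac{1-\ep}{1-2a_n}\Big)^{2m_j}\leq2^{-j-3}.
\]
Define
\[
\Theta_j(u)=\frac{\tau_j(u)}{a_n}\,H\Big(\frac{2\delta V_ju}{\tau_j(u)}\Big)^{m_j}+2\Big(\frac{A_j(u)}{1-2a_n}\Big)^{2m_j}.
\]
This function is analytic on $U$. It is convex, because the perspective $(w,\tau)\mapsto\tau H(w/\tau)^{m_j}$ of the convex function $H^{m_j}$ is convex for $\tau>0$.

To prove (a), let $v\in U$ satisfy $\delta\|V_jv\|>\tau_j(v)-a_n$. If $\tau_j(v)\leq2a_n$, then the second term of $\Theta_j(v)$ is at least $2$. Otherwise the argument of $H$ has norm greater than $1$, and the first term is at least $2$.

On $(1-\ep)B_Z$ we have $\ep\leq\tau_j\leq2$, and the argument of $H$ has norm at most $4\delta L/\ep=\rho/2$. Hence $\Theta_j\leq2^{-j-2}$ there, which gives (b).

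To prove (c), let $u\in U$ and $d=1-\|u\|$. For complex $z$ with $\|z-u\|<d/2$, we have $|A_j(z)|\leq1-d/2$ and $d/2\leq|\tau_j(z)|\leq2$. Consequently
\[
\Big\|\frac{2\delta V_jz}{\tau_j(z)}\Big\|\leq\frac{4\delta}{d}P_j(u)+4\delta L<\rho
\]
for all large $j$, uniformly in $z$. Thus, for all large $j$, the function $\Theta_j$ extends holomorphically to this fixed ball, with
\[
|\Theta_j|\leq2^{-j-3}+2(1-d/4)^{2j}.
\]
The sum of these extensions converges uniformly, so it is holomorphic. The finitely many remaining terms are analytic near $u$.
\end{proof}

\section{Applications}

Since smooth norms restrict to subspaces, Theorems \ref{main} and \ref{sep} give characterisations.

\begin{cor}\label{iff}
Suppose either that $k=\infty$ and one of $X,Y$ is separable, or that $2\leq k<\infty$ and both are separable. Then $X\otimes_\ep Y$ admits an equivalent $C^k$ smooth norm if and only if both $X$ and $Y$ do.
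\end{cor}

\begin{cor}\label{operators}
Suppose either that $k=\infty$ and one of $X^*,Y$ is separable, or that $2\leq k<\infty$ and both are separable. Then $K(X,Y)$ admits an equivalent $C^k$ smooth norm if and only if both $X^*$ and $Y$ do.
\end{cor}

\begin{proof}
The space $K(X,Y)\equiv\Kw(X^{**},Y)$ contains copies of $X^*$ and $Y$. For the converse, apply Theorem \ref{main} or Theorem \ref{sep} to $X^*$ and $Y$. The smooth norm on $X^*$ need not be a dual norm.
\end{proof}

\begin{example}
Let $1<p,q<\infty$, let $p'$ be the exponent conjugate to $p$, and let $2\leq k\leq\infty$. The spaces $\ell_r$ and $L_r[0,1]$ have equivalent $C^k$ smooth norms precisely when $r$ is an even integer or $r>k$ \cite[Chapter V]{dgz}. Hence $K(\ell_p,\ell_q)$ and $K(L_p[0,1],L_q[0,1])$ have equivalent $C^k$ smooth norms precisely when each of $p'$ and $q$ is an even integer or exceeds $k$.

If $p'$ and $q$ are both even integers, then the operator norm can be approximated by analytic norms, by Theorem \ref{sep}(2). In particular, $K(\ell_2)$ has an equivalent analytic norm. We know of no earlier proof of this fact.
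\end{example}

\begin{example}
If $Y$ is any Banach space with a $C^\infty$ smooth norm, then $K(\ell_2,Y)$ and $L_4[0,1]\otimes_\ep Y$ have equivalent $C^\infty$ smooth norms. For instance, $Y$ may be $L_6(\mu)$ for an arbitrary measure $\mu$.
\end{example}

As Theorem \ref{main} allows an arbitrary second factor, it can be iterated and combined with Theorem \ref{bible}.

\begin{cor}
Let $X_1,\dots,X_n$ and $Y$ have $C^\infty$ smooth norms. Suppose that each $X_i$ either is separable or has a boundary as in Theorem \ref{bible}. Then $X_1\otimes_\ep\dots\otimes_\ep X_n\otimes_\ep Y$ has an equivalent $C^\infty$ smooth norm.
\end{cor}

\begin{proof}
Add the factors $X_n,\dots,X_1$ one at a time, using Theorem \ref{main} or Theorem \ref{bible} at each step.
\end{proof}

There are also consequences for the linear structure of these spaces. Fabian, Whitfield and Zizler \cite{fwz} proved that a space which does not contain $c_0$ is superreflexive if it has a bump function with locally uniformly continuous derivative, and has type $2$ if that derivative is locally Lipschitz. Deville \cite{deville} proved that an infinite-dimensional space with a $C^\infty$ smooth bump function contains $c_0$ or $\ell_r$ for some even integer $r$.

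\begin{cor}
If $X$ and $Y$ are separable and have $C^2$ smooth norms, then every closed subspace of $X\otimes_\ep Y$ either contains $c_0$ or is superreflexive and has type $2$. Under the hypotheses of Theorem \ref{main}, every infinite-dimensional closed subspace of $X\otimes_\ep Y$ contains $c_0$ or $\ell_r$ for some even integer $r$.
\end{cor}

The last example shows that the threshold $k=2$ is sharp on the H\"older scale.

\begin{example}\label{holder}
Let $0<\alpha<1$ and $p=1+\alpha$. The derivative of the norm of $\ell_p$ is $\alpha$-H\"older on the unit sphere. Nevertheless, $\ell_p\otimes_\ep\ell_p$ has no bump function with locally uniformly continuous derivative. In particular, it has no equivalent norm whose derivative is locally H\"older, of any exponent, away from the origin.
\end{example}

\begin{proof}
Since $p'>p$, every operator from $\ell_{p'}$ to $\ell_p$ is compact, by Pitt's theorem. Hence $\ell_p\otimes_\ep\ell_p=K(\ell_{p'},\ell_p)$ is reflexive \cite{kalton}, and does not contain $c_0$. By Dvoretzky's theorem, it contains the spaces $\ell_2^n\otimes_\ep\ell_2^n$ uniformly. The diagonal of $\ell_2^n\otimes_\ep\ell_2^n$ is isometric to $\ell_\infty^n$. So $\ell_p\otimes_\ep\ell_p$ is not superreflexive, and the result of \cite{fwz} applies.
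\end{proof}

\begin{remark}
Three cases are not settled here. We do not know whether Theorem \ref{main} holds when both factors are non-separable, whether it holds for finite $k\geq2$ when one factor is non-separable, or whether the bounded approximation property can be removed from Theorem \ref{sep}(2). Theorem \ref{bible} covers some spaces in the first two cases, so it is not contained in the present results.
\end{remark}

\end{document}
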